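\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\pp}{\partial}
\newcommand{\vb}{\overline{v}}
\newcommand{\vt}{\widetilde{v}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title[Primitive Equations]{A Short Proof of the Global Well-posedness of the Three-dimensional Viscous Primitive Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Cao and Titi that the three-dimensional viscous primitive equations in a cylinder are globally well-posed for $H^1$ data. After the energy estimate, the proof rests on one nonlinear differential inequality. It needs no estimate of the pressure and no separate estimate of the vertically averaged velocity.
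\end{abstract}

\maketitle

\section{Introduction}

The ocean and the atmosphere are thin layers of fluid, and on large scales their vertical momentum balance is essentially hydrostatic. Imposing this balance in the rotating Boussinesq system gives the primitive equations. We study them in $\Om=M\times(-h,0)$, where $M\subset\mathbb{R}^2$ is a smooth bounded domain:
\begin{align}
&v_t+(v\cdot\nabla)v+wv_z+\nabla p+f\vec k\times v+L_1v=0, \label{P1}\\
&p_z+T=0,\qquad \nabla\cdot v+w_z=0, \label{P2}\\
&T_t+v\cdot\nabla T+wT_z+L_2T=Q. \label{P3}
\end{align}
Here $v$ and $w$ are the horizontal and vertical velocities, $T$ is the temperature and $p$ is the pressure. The heat source $Q$ is given, $f=f_0(\beta+y)$, and
\[
L_1=-\frac1{Re_1}\Delta-\frac1{Re_2}\pp_z^2,\qquad
L_2=-\frac1{Rt_1}\Delta-\frac1{Rt_2}\pp_z^2,
\]
with positive constants $Re_i$, $Rt_i$. The operators $\nabla$ and $\Delta$ are horizontal, and $\nabla_3=(\nabla,\pp_z)$. Let $\alpha\ge0$, and let $n$ be the outer normal to the side wall $\Gamma_s=\pp M\times(-h,0)$. The boundary and initial conditions are those of the main theorem of \cite{CT07}:
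\begin{align}
&v_z=0,\quad w=0,\quad T_z+\alpha T=0 &&\text{on } \{z=0\}, \label{B1}\\
&v_z=0,\quad w=0,\quad T_z=0 &&\text{on } \{z=-h\}, \label{B2}\\
&v\cdot n=0,\quad \pp_nv\times n=0,\quad \pp_nT=0 &&\text{on } \Gamma_s, \label{B3}\\
&(v,T)=(v_0,T_0) &&\text{at } t=0. \label{IC}
\end{align}

Weak solutions were constructed in \cite{LTW}, and local strong solutions in \cite{GMR,TZ}. Cao and Titi \cite{CT07} proved that strong solutions are global. They split $v$ into its vertical mean $\vb$ and its fluctuation $\vt$, and observed that the equation for $\vt$ contains no pressure. They then bounded, in turn, $\vt$ and $T$ in $L^6$, and $\nabla\vb$, $v_z$, $\nabla v$ and $\nabla_3T$ in $L^2$. Kobelkov \cite{Ko} gave an independent proof, and Kukavica and Ziane \cite{KZ} treated no-slip conditions. Hieber and Kashiwabara \cite{HK} closed the estimates by adding three coupled inequalities, for $\nabla\vb$, for $v_z$, and for $\vt$ in $L^4$. The shortest arguments we know are those of Li and Titi \cite[Section 3]{LT} and Kashiwabara \cite[Section 2]{Ka}; see also \cite{CLT}. They are written for a horizontally periodic box without temperature. They estimate the pressure from its Poisson equation, and then bound $v$ in $L^4$, $v_z$, and $\nabla v$.

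In this paper we prove the full theorem of \cite{CT07} with fewer estimates. The main point is that, once all the integrals are taken first in $z$, the single quantity $\Psi=(v_z,\,c|\vt|^2)$, for a suitable constant $c$, obeys
\[
\frac{d}{dt}\|\Psi\|_2^2+\nu\|\nabla_3\Psi\|_2^2\le \int_\Om b(x,y,t)\,|\Psi|^2+C\|(v,T)\|_{H^1}^2 .
\]
The potential $b$ does not depend on $z$, and it is square integrable in space and time by the energy estimate alone. So the inequality closes as it would for a heat equation in the plane. Everything else follows from the same planar inequality, mostly through one linear lemma. That lemma gives the $H^1$ bounds for $v$ and $T$, local existence, uniqueness and stability. No estimate of the pressure, no separate estimate of $\nabla\vb$, no $L^6$ estimate and no three-dimensional interpolation inequality is used. We quote only Ladyzhenskaya's inequality in the plane, the Sobolev embeddings, and standard linear theory.

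Several ingredients are borrowed. The splitting and the equation for $\vt$ are from \cite{CT07}. Controlling the shear $v_z$ by the dissipation in an $L^4$ estimate is an idea of \cite{HK}, also used in \cite{Ka}. That a bound on the shear requires extra integrability only of $\vt$ appears in the theory of $z$-weak solutions; see \cite{TM} and the discussion in \cite{Ju}, where $Q\in L^2$ is also allowed. Lemma \ref{LAD} is a form of the anisotropic inequalities of \cite{CT03}. Our contribution is the closed inequality for $\Psi$, and the reduction of the rest of the theorem to linear estimates.

\section{Preliminaries}

\subsection{New Formulation}

Write $\overline\phi=h^{-1}\int_{-h}^0\phi\,dz$ and $\widetilde\phi=\phi-\overline\phi$. By \eqref{P2} and the conditions on $w$,
\[
w=-\int_{-h}^z\nabla\cdot v\,d\xi,\qquad \nabla\cdot\vb=0,\qquad
p=p_s(x,y,t)-\int_{-h}^zT\,d\xi .
\]
Put $U=(v,T)$ and
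\[
B(v,\phi)=(v\cdot\nabla)\phi-\Big(\int_{-h}^z\nabla\cdot v\,d\xi\Big)\phi_z,\qquad
F=F(U)=\nabla\int_{-h}^zT\,d\xi-f\vec k\times v .
\]
The system becomes
\begin{align}
&v_t+L_1v+B(v,v)+\nabla p_s=F,\qquad \nabla\cdot\vb=0, \label{EV}\\
&T_t+L_2T+B(v,T)=Q, \label{ET}
\end{align}
together with \eqref{B1}--\eqref{IC}.

\subsection{Properties of $\vb$ and $\vt$}

Both $\vb$ and $\vt$ inherit the boundary conditions of $v$, and $\nabla\cdot\vt=\nabla\cdot v$. Since $B(v,v)=B(v,\vt)+(\vt\cdot\nabla)\vb+(\vb\cdot\nabla)\vb$, equation \eqref{EV} can be written as
\begin{equation}\label{EF}
\vt_t+L_1\vt+B(v,\vt)+(\vt\cdot\nabla)\vb=F+R,
\end{equation}
where $R$ collects terms that do not depend on $z$, among them the pressure. To find $R$, average \eqref{EF} in $z$. The terms $\vt_t$, $L_1\vt$, $(\vt\cdot\nabla)\vb$ and $(\vb\cdot\nabla)\vt$ have mean zero, and $\overline{w\vt_z}=\overline{(\nabla\cdot\vt)\vt}$ by integration by parts. Thus
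\begin{equation}\label{R}
R=\overline{(\vt\cdot\nabla)\vt+(\nabla\cdot\vt)\vt}-\overline F .
\end{equation}

\subsection{Functional Spaces}

We write $\|\cdot\|_q$ for the norm of $L^q(\Om)$ or $L^q(M)$, and $(\cdot,\cdot)$ for the inner product of $L^2(\Om)$. Constants $c,C>0$ depend only on $\Om$ and the coefficients of the system. Let
\[
V_1=\{v\in H^1(\Om)^2:\ \nabla\cdot\vb=0,\ v\cdot n|_{\Gamma_s}=0\},\qquad V_2=H^1(\Om),\qquad V=V_1\times V_2 .
\]
Let $H$ be the orthogonal complement of $\{(\nabla q,0):q\in H^1(M)\}$ in $L^2(\Om)^3$, and let $P$ be the orthogonal projection onto $H$. Let $A\ge0$ be the self-adjoint operator in $H$ defined by the following form on $V$:
\[
a(U,U)=\frac{\|\nabla v\|_2^2}{Re_1}+\frac{\|v_z\|_2^2}{Re_2}+\frac{\|\nabla T\|_2^2}{Rt_1}+\frac{\|T_z\|_2^2+\alpha\|T|_{z=0}\|_2^2}{Rt_2}.
\]

We recall the linear theory of $A$. It rests on the following classical regularity result in the plane (see \cite{ADN}, \cite[Chapter 5]{Ta}, and \cite{SS,BV} for the Stokes system with slip conditions). Let $E$ be one of the spaces
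\[
H^1(M),\qquad W=\{\phi\in H^1(M)^2:\phi\cdot n|_{\pp M}=0\},\qquad W_\sigma=\{\phi\in W:\nabla\cdot\phi=0\}.
\]
If $\phi\in E$, $g\in H^j(M)$ with $j\ge0$, and $\int_M\nabla\phi:\nabla\psi=\int_Mg\cdot\psi$ for all $\psi\in E$, then $\|\phi\|_{H^{j+2}}\le C_j(\|g\|_{H^j}+\|\phi\|_2)$. Moreover $\phi$ satisfies the natural boundary condition, which is $\pp_n\phi=0$ in the first case and $\pp_n\phi\times n=0$ in the other two.\footnote{The vector cases reduce to scalar ones. If $\kappa$ is the curvature of $\pp M$, the form on $W$ equals $\int_M(\curl\phi\,\curl\psi+\nabla\cdot\phi\;\nabla\cdot\psi)-\int_{\pp M}\kappa\,\phi\cdot\psi$. Test with $\nabla^\perp\chi$, where $\chi|_{\pp M}=0$, and, if $E=W$, with $\nabla\chi$, where $\pp_n\chi=0$. Then $\curl\phi$ and $\nabla\cdot\phi$ solve a Dirichlet and a Neumann problem whose data involve only $g$ and the trace of $\kappa\phi$. The div--curl estimate and induction on $j$ give the result.}

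Now separate variables. For $v$, multiply the eigenfunctions in $W_\sigma$ by a constant, and those in $W$ by $\cos(k\pi z/h)$, $k\ge1$. For $T$, multiply the eigenfunctions in $H^1(M)$ by those of $-\pp_z^2$ under the conditions on $T$ in \eqref{B1}--\eqref{B2}. This gives an orthogonal basis of $H$, and of $V$, made of smooth eigenfunctions of $A$ that satisfy the boundary conditions. In particular, $V_1$ and $V_2$ are the $H^1$ closures of the smooth admissible functions, as in \cite{CT07}. Let $\lambda$ and $\mu$ denote the horizontal and vertical eigenvalues. In this basis the $L^2$ norms of $\nabla^2U$, $\nabla U_z$ and $U_{zz}$ are bounded by those of the multipliers $C(1+\lambda)$, $\sqrt{\lambda\mu}$ and $\mu$ applied to $U$. Together with Green's formula, this shows that $D(A)$ consists of the $U\in V\cap H^2$ that satisfy \eqref{B1}--\eqref{B3}, that $AU=P(L_1v,L_2T)$, and that
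\begin{equation}\label{NORM}
\|\Lambda^{1/2}U\|_2\simeq\|U\|_{H^1},\qquad \|\Lambda U\|_2\simeq\|U\|_{H^2},\qquad\text{where }\Lambda=I+A .
\end{equation}

Let $X(t_1)=H^1(0,t_1;H)\cap L^2(0,t_1;D(A))$, with the norm
\[
\|U\|_X^2=\sup_{[0,t_1]}\|U\|_{H^1}^2+\int_0^{t_1}\big(\|U\|_{H^2}^2+\|U_t\|_2^2\big)\,dt .
\]
Three further facts follow from the eigenfunction expansion. First, $X(t_1)\subset C([0,t_1];V)$. Second, for $U_0\in V$ and $G\in L^2(\Om\times(0,t_1))^3$, the problem $U_t+AU=PG$, $U(0)=U_0$, has a unique solution in $X(t_1)$. Third, for $U=(v,T)\in X(t_1)$,
\begin{equation}\label{ID}
\begin{gathered}
\frac{d}{dt}\|\Lambda^{1/2}U\|_2^2=2(U_t,\Lambda U),\qquad
\frac{d}{dt}\|v_z\|_2^2=-2(\vt_t,v_{zz}),\\
-(L_1\vt,v_{zz})=\frac{\|\nabla v_z\|_2^2}{Re_1}+\frac{\|v_{zz}\|_2^2}{Re_2}.
\end{gathered}
\end{equation}

Set $N(U)=(F(U),Q)-B(v,U)$.

\begin{definition}\label{DEF}
Let $U_0=(v_0,T_0)\in V$. A strong solution on $[0,\TT]$ is a function $U\in C([0,\TT];V)\cap L^2(0,\TT;H^2)$, with $U_t\in L^1(0,\TT;L^2)$ and $U(0)=U_0$, that satisfies \eqref{EV}--\eqref{ET} weakly:
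\[
(U_t,\Phi)+a(U,\Phi)=(N(U),\Phi)\qquad\text{for all }\Phi\in V\text{ and almost every }t .
\]
\end{definition}

\subsection{Inequalities}

For a scalar or vector function $\phi$ on $\Om$, define two functions on $M$, the column norms
\[
[\phi]=\Big(\int_{-h}^0|\phi|^2\,dz\Big)^{1/2},\qquad [\phi]_1=\big([\phi]^2+[\nabla_3\phi]^2\big)^{1/2}.
\]
Thus $\|[\phi]\|_2=\|\phi\|_2$ and $\|[\phi]_1\|_2=\|\phi\|_{H^1}$. On almost every column,
\[
\sup_z|v|\le C([v]+[v_z]),\qquad \sup_z|\vt|\le C[v_z],\qquad \sup_z|w|\le C[\nabla v].
\]
Hence, almost everywhere in $M$,
\begin{equation}\label{COL}
[B(v,\phi)]\le C[v]_1[\phi]_1,\qquad
[B(v,v)]\le C([v]+[v_z])\,[v]_1,\qquad
[F(U)]\le C[U]_1 .
\end{equation}
If $v\in V_1\cap H^2$, then $(v,w)\in H^1(\Om)^3$ is divergence free and tangent to $\pp\Om$. Therefore
\begin{equation}\label{TR}
(B(v,\phi),\phi)=(B(v,\phi),|\phi|^2\phi)=0\qquad\text{for }\phi\in H^2(\Om).
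\end{equation}

\begin{lemma}\label{LAD}
For $\phi\in H^1(\Om)$, $b\in L^2(M)$ and $\varepsilon>0$,
\begin{gather}
\|[\phi]\|_4^2\le C\|\phi\|_2\big(\|\phi\|_2+\|\nabla\phi\|_2\big), \label{L4}\\
\int_Mb\,[\phi]^2\le\varepsilon\|\nabla\phi\|_2^2+C_\varepsilon\big(1+\|b\|_2^2\big)\|\phi\|_2^2 . \label{POT}
\end{gather}
\end{lemma}

\begin{proof}
The triangle inequality in $L^2(-h,0)$ gives $|\nabla[\phi]|\le[\nabla\phi]$. So \eqref{L4} is Ladyzhenskaya's inequality $\|\psi\|_{L^4(M)}^2\le C\|\psi\|_{L^2(M)}\|\psi\|_{H^1(M)}$ \cite{La} for $\psi=[\phi]$. The left side of \eqref{POT} is at most $\|b\|_2\|[\phi]\|_4^2$, and Young's inequality finishes the proof.
\end{proof}

Applying \eqref{L4} to $\phi=(U,\nabla_3U)$, we get
\begin{equation}\label{Y}
\|U\|_Y^4:=\int_0^{t_1}\!\!\int_M[U]_1^4\le C\sup_{[0,t_1]}\|U\|_{H^1}^2\int_0^{t_1}\|U\|_{H^2}^2\,dt\le C\|U\|_X^4 .
\end{equation}
Let $Q\in L^2(\Om)$. By \eqref{COL} and the first inequality in \eqref{Y}, $N(U)$ is square integrable in space and time for every strong solution $U$. It follows that $U(t)\in D(A)$ for almost every $t$, and that $U_t\in L^2(0,\TT;H)$. The strong solutions are thus exactly the solutions in $X(\TT)$ of
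\begin{equation}\label{ABS}
U_t+AU=PN(U),\qquad U(0)=U_0 .
\end{equation}
They satisfy \eqref{EV}--\eqref{ET} almost everywhere, with $(\nabla p_s,0)=(I-P)(N(U)-(L_1v,L_2T))$.

\begin{lemma}\label{LIN}
Let $\Phi\in X(t_1)$ satisfy $\Phi_t+A\Phi=PG$. Suppose that
\[
[G]\le m\,[\Phi]_1+g\quad\text{on }M\times(0,t_1),
\]
where $m\in L^4(M\times(0,t_1))$ and $g\in L^2(M\times(0,t_1))$. Then
\[
\|\Phi\|_X^2\le C\Big(\|\Phi(0)\|_{H^1}^2+\int_0^{t_1}\|g\|_2^2\,dt\Big)\exp\Big(C\int_0^{t_1}\big(1+\|m\|_4^4\big)\,dt\Big).
\]
\end{lemma}

\begin{proof}
Take the squared $L^2$ norm of both sides of $\Phi_t+\Lambda\Phi=P(G+\Phi)$. By \eqref{ID},
\[
\frac{d}{dt}\|\Lambda^{1/2}\Phi\|_2^2+\|\Phi_t\|_2^2+\|\Lambda\Phi\|_2^2\le C\int_M(1+m^2)[\Phi]_1^2+C\|g\|_2^2 .
\]
By \eqref{POT} with $\phi=(\Phi,\nabla_3\Phi)$, and by \eqref{NORM}, the first term on the right is at most $\frac12\|\Lambda\Phi\|_2^2+C(1+\|m\|_4^4)\|\Lambda^{1/2}\Phi\|_2^2$. Now apply Gronwall's inequality.
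\end{proof}

\section{{\em A Priori} Estimates}

Fix $\TT>0$ and $Q\in L^2(\Om)$, and let $U=(v,T)$ be a strong solution on $[0,t_1]$, where $t_1\le\TT$. The bounds $K_i$ below depend only on $\TT$, $\|Q\|_2$, an upper bound for $\|U_0\|_{H^1}$, and the fixed parameters. They do not depend on $t_1$.

\subsection{$L^2$ estimates}

Test \eqref{ABS} with $U$. By \eqref{TR} and \eqref{COL},
\[
\frac12\frac{d}{dt}\|U\|_2^2+c\|\nabla_3U\|_2^2\le\big(C\|U\|_{H^1}+\|Q\|_2\big)\|U\|_2 .
\]
The inequalities of Young and Gronwall give
\begin{equation}\label{K1}
\sup_{[0,t_1]}\|U\|_2^2+\int_0^{t_1}\|U\|_{H^1}^2\,dt\le K_1:=Ce^{C\TT}\big(\|U_0\|_2^2+\TT\|Q\|_2^2\big).
\end{equation}

\subsection{The shear estimate}\label{SHEAR}

Let $\nu=\min(1/Re_1,1/Re_2)$, and put
\[
u=v_z=\vt_z,\qquad \Psi=\Big(u,\ \frac{|\vt|^2}{\sqrt2\,\nu}\Big),\qquad J=\big\|\,|\vt|\,|\nabla_3\vt|\,\big\|_2 .
\]
We test \eqref{EF} with $-2u_z+2\nu^{-2}|\vt|^2\vt$, one summand at a time. The computations are made at times when $U(t)\in D(A)$. Then $\vt\in H^2\subset L^\infty$ and $u,w,\nabla v\in H^1\subset L^6$, which justifies the integrations by parts.

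Consider first $-2u_z$. Since $u=0$ at $z=-h$ and $z=0$, we have $(R,u_z)=0$. Integrating by parts in $z$, and then horizontally with $\vb\cdot n=\vt\cdot n=0$ and $\nabla\cdot\vb=0$, we find
\begin{gather*}
((\vb\cdot\nabla)\vt,u_z)=-((\vb\cdot\nabla)u,u)=0,\qquad
((\vt\cdot\nabla)\vb,u_z)=-((u\cdot\nabla)\vb,u),\\
(wu,u_z)=\tfrac12(\nabla\cdot\vt,|u|^2)=-((\vt\cdot\nabla)u,u).
\end{gather*}
Therefore, by \eqref{ID},
\[
\frac12\frac{d}{dt}\|u\|_2^2+\nu\|\nabla_3u\|_2^2\le((\vt\cdot\nabla)\vt,u_z)-((\vt\cdot\nabla)u,u)-(F,u_z)-((u\cdot\nabla)\vb,u).
\]
The first three terms on the right add up to at most $(J+\|F\|_2)\|\nabla_3u\|_2$. In the last one, $|\nabla\vb|\le C[U]_1$. Young's inequality yields
\begin{equation}\label{S1}
\frac{d}{dt}\|u\|_2^2+\nu\|\nabla_3u\|_2^2\le\frac2\nu J^2+C\int_M[U]_1[\Psi]^2+C\|U\|_{H^1}^2 .
\end{equation}

Consider next $|\vt|^2\vt$. Since $\vt\in C([0,t_1];L^6)$ and $\vt_t\in L^2(0,t_1;L^2)$, mollification in time shows that $\frac{d}{dt}\|\vt\|_4^4=4(\vt_t,|\vt|^2\vt)$. The term $B(v,\vt)$ drops out by \eqref{TR}. The viscous term leaves no boundary integral, because $\vt_z=0$ on the top and bottom, and on $\Gamma_s$ the vector $\pp_n\vt$ is normal while $\vt$ is tangential. Hence
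\[
\frac14\frac{d}{dt}\|\vt\|_4^4+\nu J^2+\frac\nu2\big\|\nabla_3|\vt|^2\big\|_2^2\le\int_\Om|\nabla\vb|\,|\vt|^4+\big(|R|+|F|\big)|\vt|^3 .
\]
We estimate the right side on each column. By \eqref{R}, $|R|\le C[\nabla v][\vt]+C[F]$. H\"older's inequality in $z$ gives $[\vt]\int_{-h}^0|\vt|^3dz\le C\int_{-h}^0|\vt|^4dz$. Also $\sup_z|\vt|\le C[u]$. So the integral over a column is at most
\[
C[\nabla v]\int_{-h}^0|\vt|^4\,dz+C[F]\,\big[|\vt|^2\big]\,[u]\le C[U]_1[\Psi]^2 .
\]
Multiplying by $2\nu^{-2}$, we obtain
\begin{equation}\label{S2}
\frac1{2\nu^2}\frac{d}{dt}\|\vt\|_4^4+\frac2\nu J^2+\frac1\nu\big\|\nabla_3|\vt|^2\big\|_2^2\le C\int_M[U]_1[\Psi]^2 .
\end{equation}

When \eqref{S1} and \eqref{S2} are added, the terms in $J$ cancel, and we are left with
\begin{equation}\label{KEY}
\frac{d}{dt}\|\Psi\|_2^2+\nu\|\nabla_3\Psi\|_2^2\le C\int_M[U]_1[\Psi]^2+C\|U\|_{H^1}^2 .
\end{equation}
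Now use \eqref{POT} with $b=C[U]_1$, for which $\|b\|_2=C\|U\|_{H^1}$:
\[
\frac{d}{dt}\big(1+\|\Psi\|_2^2\big)+\frac\nu2\|\nabla_3\Psi\|_2^2\le C\big(1+\|U\|_{H^1}^2\big)\big(1+\|\Psi\|_2^2\big).
\]
Gronwall's inequality, \eqref{K1} and the embedding $H^1\subset L^4$ for $v_0$ give
\begin{equation}\label{K2}
\sup_{[0,t_1]}\|v_z\|_2^2+\int_0^{t_1}\|\nabla_3v_z\|_2^2\,dt\le K_2:=C\big(1+\|v_0\|_{H^1}^4\big)e^{C(\TT+K_1)} .
\end{equation}

\subsection{$H^1$ estimates}

By \eqref{L4}, \eqref{K1} and \eqref{K2},
\[
\int_0^{t_1}\!\!\int_M\big([v]+[v_z]\big)^4\le C(K_1+K_2)^2 .
\]
In view of \eqref{COL}, Lemma \ref{LIN} applies to $\Phi=(v,0)$ and $G=(F-B(v,v),0)$, with $m=C([v]+[v_z])$ and $g=C[U]_1$. It gives
\[
\|(v,0)\|_X^2\le K_3:=C\big(\|v_0\|_{H^1}^2+K_1\big)e^{C\TT+C(K_1+K_2)^2}.
\]
By \eqref{Y}, we now have $\int_0^{t_1}\!\int_M[v]_1^4\le CK_3^2$. So Lemma \ref{LIN} applies again, to $\Phi=(0,T)$ and $G=(0,Q-B(v,T))$, with $m=C[v]_1$ and $g=[Q]$. Altogether,
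\begin{equation}\label{K4}
\|U\|_{X(t_1)}^2\le K_4:=K_3+C\big(\|T_0\|_{H^1}^2+\TT\|Q\|_2^2\big)e^{C\TT+CK_3^2}.
\end{equation}

\begin{remark}
Avoiding the pressure matters more in a cylinder than in a periodic box. Let $\tau$ be the unit tangent to $\pp M$. For smooth fields, \eqref{B3} gives $\curl\vb=\kappa\,\vb\cdot\tau$, and so $\Delta\vb\cdot n=-\pp_\tau(\kappa\,\vb\cdot\tau)$. On a curved wall this need not vanish, and it enters the boundary condition for $p_s$. The estimate of $\nabla\vb$ in \cite{CT07} takes this quantity to be zero. The argument above never meets it.
\end{remark}

\section{Existence and Uniqueness of the Strong Solutions}

The following statement contains the main theorem of \cite{CT07}, in which $Q\in H^1(\Om)$.

\begin{theorem}\label{MAIN}
Let $Q\in L^2(\Om)$, $v_0\in V_1$, $T_0\in V_2$ and $\TT>0$. Then \eqref{EV}--\eqref{ET}, \eqref{B1}--\eqref{IC} has exactly one strong solution $U=(v,T)$ on $[0,\TT]$. It depends continuously on the initial data. More precisely, if $U$ and $U'$ are the solutions with data $U_0$ and $U_0'$ of $H^1$ norm at most $\rho$, then
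\begin{equation}\label{STAB}
\|U-U'\|_{X(\TT)}\le K\|U_0-U_0'\|_{H^1},\qquad
\sup_{[0,\TT]}\|U-U'\|_2\le K\|U_0-U_0'\|_2,
\end{equation}
where $K$ depends only on $\rho$, $\TT$, $\|Q\|_2$, $\Om$ and the coefficients.
\end{theorem}

\begin{proof}
For $U=(v,T)$, $U'=(v',T')$ and $\Phi=U-U'$, we have
\begin{equation}\label{DIFF}
N(U)-N(U')=(F(\Phi),0)-B(v,\Phi)-B(v-v',U').
\end{equation}
So, by \eqref{COL},
\begin{equation}\label{LIP}
[N(U)-N(U')]\le C\big(1+[U]_1+[U']_1\big)[\Phi]_1 .
\end{equation}

\emph{Local existence.} Let $t_1\le1$, and let $Y$ be the Banach space of those $U\in L^2(0,t_1;V)$ for which the norm $\|U\|_Y$ in \eqref{Y} is finite. For $U\in Y$, the function $N(U)$ is square integrable by \eqref{COL}. Let $SU\in X(t_1)$ be the solution $\Phi$ of $\Phi_t+A\Phi=PN(U)$, $\Phi(0)=U_0$. By \eqref{Y}, Lemma \ref{LIN} with $m=0$, \eqref{LIP} and H\"older's inequality,
\[
\|SU-SU'\|_Y\le C_0\big(t_1^{1/4}+\|U\|_Y+\|U'\|_Y\big)\|U-U'\|_Y,
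\]
with $C_0$ independent of $t_1$. Put $r=1/(8C_0)$. The function $S0$ is the restriction of a fixed element of $X(1)$, so $\|S0\|_Y\to0$ as $t_1\to0$. Choose $t_1$ with $C_0t_1^{1/4}\le1/4$ and $\|S0\|_Y\le r/2$. Then $S$ maps the closed ball of radius $r$ in $Y$ into itself, with Lipschitz constant at most $1/2$. Its fixed point lies in $X(t_1)$ and solves \eqref{ABS}.

\emph{Uniqueness and continuous dependence.} Let $U$ and $U'$ be strong solutions on a common interval $[0,t_1]\subset[0,\TT]$, and let $\Phi=U-U'$. By \eqref{LIP}, Lemma \ref{LIN} applies to $\Phi$ with $g=0$ and $m=C(1+[U]_1+[U']_1)$. The $L^4$ norm of $m$ is bounded by \eqref{Y} and \eqref{K4}. This proves the first inequality in \eqref{STAB} on $[0,t_1]$, and hence uniqueness. For the second, test the equation for $\Phi$ with $\Phi$. By \eqref{DIFF}, \eqref{TR} and \eqref{COL},
\[
\frac12\frac{d}{dt}\|\Phi\|_2^2+c\|\nabla_3\Phi\|_2^2\le C\int_M\big(1+[U']_1\big)[\Phi]_1[\Phi]
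\le\frac c2\|\nabla_3\Phi\|_2^2+C\int_M\big(1+[U']_1^2\big)[\Phi]^2 .
\]
By \eqref{POT}, $\frac{d}{dt}\|\Phi\|_2^2\le C\big(1+\|[U']_1\|_4^4\big)\|\Phi\|_2^2$. Gronwall's inequality, \eqref{Y} and \eqref{K4} give the claim.

\emph{Global existence.} By local existence and uniqueness, there is a solution on a maximal interval $[0,\TT_*)$. Suppose that $\TT_*\le\TT$. The bound \eqref{K4} holds for every $t_1<\TT_*$, so $U\in X(\TT_*)\subset C([0,\TT_*];V)$. Local existence with initial value $U(\TT_*)$ then extends $U$ beyond $\TT_*$, a contradiction. Hence $\TT_*>\TT$.
\end{proof}

\end{document}
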